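# A short proof of Przytycki's accessibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki proved that every "good" point in the limit set of a geometric coding tree with shrinking edges is the limit of a branch. Consequently, good points on the boundary of an attracting or parabolic basin are accessible from the basin. We prove the theorem in its most general form by one downward induction, followed by passage to a convergent subsequence. The proof gives an explicit rate of landing. We then derive the versions for basins, external rays and invariant measures.

## 1. Introduction

### Known results

Douady, Eremenko–Levin [EL] and Petersen [Pe] proved accessibility theorems for repelling periodic points. Przytycki [P1] extended them to *good* points, whose small neighbourhoods reach a large scale at a set of times of positive density. We use the numbering of the arXiv version of [P1].

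His main result is Theorem B, on coding trees, with goodness defined by *telescopes* (Definition 2.5). No univalence or distortion bound is assumed, and the map need not extend beyond its domain. The theorem yields accessibility from a basin (Theorem A), and accessibility of typical points for measures of positive Lyapunov exponent (Corollaries 0.1–0.3). A parallel argument treats external rays (Theorem C).

The proof in [P1] has four stages:

1. It classifies the levels of a telescope by the number of edges a branch needs to cross them.
2. It counts the levels that are crossed quickly.
3. It repeats the count on initial segments of the telescope.
4. It makes a diagonal selection of such levels in geometrically growing windows.

Two degenerate cases are treated separately.

I know of no other proof of the general theorem. The survey [P2] and the papers [LP2, LP3] quote the theorem, or its underlying estimate, from [P1]. For points of *uniformly hyperbolic* sets of polynomials with connected Julia set, Benini and Lyubich [BL, §2] gave a short proof; see [BR] for entire functions. They pull a ray back, adding one short fundamental arc at each step, and pass to a limit. That argument relies on the good times having bounded gaps.

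### What is new

We show that a single induction proves the full theorem. Let $n_m\le Lm$ be the good times. If a ray is cut at the times $n_m+N$, as in the hyperbolic case, the pieces have unbounded duration, and their images under $f^{n_m}$ need not be small.

**We cut at the times $Lm+N$ instead.** Every piece then has duration $L$, and its image under $f^{n_m}$ starts at time $Lm-n_m+N\ge N$. So every image is small. This removes all four stages above, and the degenerate cases do not arise.

Telescopes are due to Przytycki. The use of short arcs, a margin and a limit of rays is taken from [P1] and [BL]. The new step is Lemma 2. Section 2 contains only definitions and the statement, and **Section 3 is the whole proof**.

Sections 4 and 5 derive Theorems A and C and Corollaries 0.1–0.3 of [P1], without using any result of that paper. The estimate of Lemma 2 also lifts invariant measures to the shift. This lifting is asserted in [P1, Corollary 0.1], and is proved in [P2, §10] for non-atomic measures and trees without self-intersections. We need neither restriction. We do not discuss the separate results of [P1, §1] on the periodicity of branches landing at periodic points.

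## 2. The theorem

Distances are spherical, and the distance to the empty set is $\infty$. Let $U\subset\hat{\mathbb C}$ be open, and let $f:U\to f(U)\supset U$ be continuous, open and proper, with $f(U)$ open. The main examples are proper holomorphic maps and branched coverings. Preimages under $f$ are taken in $U$. We use one elementary fact:

**(O)** If $D\subset U$ is open and connected, then $f^n$ maps every component of $f^{-n}(D)$ onto $D$.

For $n=1$ the image is open and closed in $D$. The general case follows by iteration.

### Rays

A *ray family* is a set $\mathcal R$ of continuous curves $g:[0,\infty)\to\hat{\mathbb C}$, called *rays*, with the following properties.

- **(R1)** For each ray $g$ we have $g((1,\infty))\subset U$, and there is a ray $g'$ with $f(g(t+1))=g'(t)$ for all $t>0$.
- **(R2)** If $x\in U$ and $f(x)=g(t)$ for a ray $g$, then $x=h(t+1)$ for some ray $h$.
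- **(R3)** Every sequence of rays has a subsequence converging pointwise to a ray.
- **(R4)** $\sup_{g\in\mathcal R}\operatorname{diam} g([t,t+1])\to0$ as $t\to\infty$.

A ray *lands* at $q$ if $g(t)\to q$ as $t\to\infty$. Put $S_c=\bigcup_{g\in\mathcal R}g([0,c])$.

**Coding trees.** Let $f$ be a branched covering of degree $d$. Join a point $z\in f(U)$ to its $d$ preimages by curves $\gamma^1,\dots,\gamma^d:[0,1]\to f(U)$ that avoid the critical values of all iterates. Let $\sigma$ be the shift on $\Sigma=\{1,\dots,d\}^{\{0,1,\dots\}}$. Path lifting defines the *branches* $b_\alpha$, $\alpha\in\Sigma$, by

$$b_\alpha|_{[0,1]}=\gamma^{\alpha_0},\qquad f(b_\alpha(t+1))=b_{\sigma\alpha}(t).$$

The branches satisfy (R1) by construction. They satisfy (R2) because the $d$ curves $b_{j\alpha}(\,\cdot+1)$ are all the lifts of $b_\alpha$. They satisfy (R3) because $\Sigma$ is compact and $b_\alpha|_{[0,n]}$ depends on only $n$ symbols. Condition (R4) is the shrinking hypothesis (0.4) of [P1].

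### Telescopes

A *$(\delta,L)$-telescope of length $k$* consists of

- integers $0=n_0<n_1<\dots<n_k$ with $n_m\le Lm$;
- open connected sets $D_0,\dots,D_k\subset U$;
- sets $V_0\supset V_1\supset\dots\supset V_k$, where $V_m$ is a component of $f^{-n_m}(D_m)$.

For $m<k$, the set $D'_m=f^{n_m}(V_{m+1})\subset D_m$ must satisfy

$$\operatorname{dist}(\partial^{\rm ess}D'_m,\ \partial_UD_m)\ge\delta. \tag{1}$$

Here $\partial_U$ is the boundary relative to $U$, and

$$\partial^{\rm ess}D'_m=\partial_UD'_m\setminus\bigcup_{j=1}^{n_{m+1}-n_m}f^{-j}(\partial U).$$

A $(\delta,\kappa,k)$-telescope with a trace, in the sense of [P1, Definitions 2.2 and 2.4], is of this form. Take $L=1/\kappa$, $V_0=D_0$ and $V_m=D_{m,0}$. Then $D'_m=D_{m+1,m}$ by (O).

**Theorem 1.** *Let $\mathcal R$ be a ray family, let $q\in\hat{\mathbb C}$, let $\delta,L,c>0$, and let $\rho_m\to0$. Suppose that for every $k$ there is a $(\delta,L)$-telescope of length $k$ with*

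$$D_k\cap S_c\ne\emptyset,\qquad V_m\subset\overline B(q,\rho_m)\quad(0\le m\le k).$$

*Then some ray $g$ lands at $q$. More precisely,*

$$\operatorname{dist}(g(t),q)\le\rho_m\qquad\text{for all } m\ge0 \text{ and } t\ge Lm+N,$$

*where $N$ depends only on $\mathcal R,\delta,L,c$.*

Telescopes of different lengths need not be related. For a coding tree, the two displayed hypotheses are the "significance" condition and condition (2.2) of [P1, Definition 2.5]. So Theorem 1 contains Theorem B of [P1] in its general form, including the non-holomorphic version in Remark 0.6 there.

## 3. The proof

By (R4), choose $N>\max(c,L+1)$ such that

$$\operatorname{diam}g([t,t+L])<\delta\qquad\text{for all }g\in\mathcal R,\ t\ge N. \tag{2}$$

**Lemma 2.** *Consider a $(\delta,L)$-telescope of length $k$, and a ray $g$ with $g(T)\in V_k$ for some $T\le Lk+N$. Then*

$$g(t)\in V_m\qquad\text{whenever } Lm+N\le t\le T.$$

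*Proof.* Put $t_m=\min(T,Lm+N)$. We prove $g([t_m,T])\subset V_m$ by downward induction on $m$. It holds whenever $t_m=T$, and in particular for $m=k$.

Suppose it holds for $m+1$, and that $t_m=Lm+N$. We must show that the arc $\Gamma=g([t_m,t_{m+1}])$ lies in $V_m$. Its last point lies in $V_{m+1}$, so the arc $\Gamma'=f^{n_m}(\Gamma)$ meets $D'_m$. By (R1) and (2):

- since $t_m-n_m\ge N$, we have $\operatorname{diam}\Gamma'<\delta$;
- since $t_m-n_{m+1}\ge N-L>1$, the arc $\Gamma'$ and its first $n_{m+1}-n_m$ images lie in $U$.

If $\Gamma'$ left $D_m$, it would meet both $\partial_UD'_m$ and $\partial_UD_m$. By the second item it would meet $\partial_UD'_m$ in a point of $\partial^{\rm ess}D'_m$. By the first item this contradicts (1).

Hence $\Gamma$ is a connected subset of $f^{-n_m}(D_m)$. It meets the component $V_m$, so it lies in $V_m$. ∎

*Proof of Theorem 1.* Take the telescope of length $k$. By (O), a point of $D_k\cap S_c$ has an $f^{n_k}$-preimage in $V_k$. By (R2), this preimage is $g_k(T_k)$ for some ray $g_k$, where

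$$k\le n_k\le T_k\le n_k+c\le Lk+N.$$

Lemma 2 gives $\operatorname{dist}(g_k(t),q)\le\rho_m$ whenever $Lm+N\le t\le k$. By (R3), a subsequence of $(g_k)$ converges pointwise to a ray $g$, and $g$ satisfies the stated bound. ∎

## 4. Good points, basins and external rays

### 4.1. Good points defined by balls

The introduction of [P1] uses a more concrete notion of goodness. Let $F$ be a continuous extension of $f$ to an open set containing the orbit $q_n=F^n(q)$, $n\ge 0$. Given $r>0$, let $B_{n,l}$ be the component of $F^{-(n-l)}(B(q_n,r))$ containing $q_l$.

Call $q$ *good* if there are $r>\delta>0$, an integer $\Delta\ge1$, and a set $G$ of positive integers of positive lower density, such that:

- **(G1)** $B_{n,l}\subset B(q_l,r-\delta)$ for $n\in G$ and $0\le l\le n-\Delta$;
- **(G2)** $\operatorname{diam}B_{n,0}\to0$ as $n\to\infty$ in $G$;
- **(G3)** for $n\in G$, every point of $U\cap B(q_n,r)$ has an $f^n$-preimage in $B_{n,0}$.

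Condition (G3) is the local backward invariance of [P1], in the form used in Remark 2.6 there. If $F$ is rational and $F(U)=U$, it follows from condition (0.3) of [P1], namely $F^{-n}(U)\cap B_{n,0}\subset U$, because $F^n$ maps $B_{n,0}$ onto $B(q_n,r)$.

As observed in that remark, balls give telescopes.

**Lemma 3.** *Let $0=n_0<\dots<n_k$ satisfy $n_m\le Lm$, and suppose that $B_{n_{m+1},n_m}\subset B(q_{n_m},r-\delta)$ for $m<k$. Let $x\in B_{n_k,0}\cap f^{-n_k}(U)$. Then there is a $(\delta,L)$-telescope with these times such that $x\in V_m\subset B_{n_m,0}$ for all $m$.*

*Proof.* The hypothesis gives $B_{n_{m+1},0}\subset B_{n_m,0}$, so $x$ lies in all these sets. Let $D_m$ be the component of $U\cap B(q_{n_m},r)$ containing $f^{n_m}(x)$. Let $V_m$ be the component of $f^{-n_m}(D_m)$ containing $x$. By connectedness, $V_m\subset B_{n_m,0}$.

The set $D'_m=f^{n_m}(V_{m+1})$ is connected, contains $f^{n_m}(x)$, and lies in $U\cap B(q_{n_m},r-\delta)$. So $D'_m\subset D_m$ and $V_{m+1}\subset V_m$. Finally, $\partial_UD_m\subset\partial B(q_{n_m},r)$, which gives (1). ∎

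**Corollary 4.** *Suppose that $q$ satisfies (G1), (G2) and the following condition:*

**(H)** *there is $c$ such that $B_{n,0}$ meets $f^{-n}(U\cap S_c)$ for every $n\in G$.*

*Then a ray lands at $q$.*

*Proof.* Let $n_0=0$, and let $n_m$ be the $(m\Delta)$-th element of $G$. Then $n_{m+1}-n_m\ge\Delta$, and positive lower density gives $n_m\le Lm$ for some $L$. For each $k$, apply Lemma 3 to a point $x$ supplied by (H) for $n=n_k$. Then apply Theorem 1 with $\rho_m=\operatorname{diam}B_{n_m,0}$. ∎

Note that (G3) implies (H) whenever all the balls $B(q_n,r)$ meet $U\cap S_c$ for a single $c$.

For a coding tree, let $\hat\Lambda$ be the set of limit points of $f^{-n}(z)$ as $n\to\infty$. It is compact, so finitely many $r$-balls centred in $\bigcup_{n\ge1}f^{-n}(z)$ cover it. If $q\in\hat\Lambda$, then all $q_n$ lie in $\hat\Lambda$, so such a $c$ exists. Hence, **for a tree satisfying (R4), every good $q\in\hat\Lambda$ is the landing point of a branch.**

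### 4.2. Shrinking

In the two applications below, (R4) comes from the classical normal family argument, also used in [P1, Remark 0.4].

**Lemma 5.** *Let $f$ be holomorphic, and let $U$ omit three points. Let $E\subset f(U)$ be compact. Suppose that each point of $E$ is the centre of a disc in $f(U)$ which contains no critical value of any iterate and which no orbit visits infinitely often. Then, for any equicontinuous family of curves $[0,1]\to E$, the diameters of their $f^n$-lifts tend to $0$ uniformly.*

*Proof.* On such a disc $D$, all inverse branches of all iterates are defined, and they form a normal family by Montel's theorem. A limit of branches of orders $n_j\to\infty$ is constant. Otherwise, by Hurwitz's theorem, some point $y$ would lie in almost all their images, and then $f^{n_j}(y)\in D$ for all large $j$.

So the branches shrink uniformly on the concentric disc of half the radius. Finitely many of these smaller discs cover $E$. By equicontinuity, each curve splits into a bounded number of arcs, each lying in one of them. ∎

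### 4.3. Basins

**Theorem 6** (Theorem A of [P1]). *Let $F$ be a rational map of degree at least $2$, and let $A=F(A)$ be an immediate basin of an attracting or parabolic point $p$. Take $U=A$ and $f=F|_A$. Then every good $q\in\partial A$ is accessible from $A$.*

*Proof.* Let $P$ consist of $p$ and the forward orbits of the critical points in $A$. All orbits in $A$ converge to $p$, so $P$ is countable, compact and forward invariant. Thus $A\setminus P$ is open, connected, dense in $A$, and backward invariant under $f$.

Choose a finite subset of $A\setminus P$ that meets every $r$-ball centred on $\partial A$. Choose a coding tree whose curves $\gamma^j$ lie in $A\setminus P$, with $\gamma^1$ passing through this finite set. Lemma 5 gives (R4), and (G3) gives (H) with $c=1$. By Corollary 4 a branch lands at $q$. It lies in $A$. ∎

The proof shows that every tree in $A\setminus P$ satisfies (R4). These are the trees used in [P1], so the telescope form of Theorem A follows directly from Theorem 1.

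*Periodic basins.* A basin of higher period becomes invariant on passing to an iterate. One can also keep $F$, as follows. Let $U$ be the union of the cycle $A_i=F^i(A)$. Choose a root $z_i$ in each $A_i$, and join it as above to the preimages of $z_{i+1}$ in $A_i$. Lifting these curves gives a ray family. Read (G3) as saying that points of $A_n\cap B(q_n,r)$ have preimages in $A\cap B_{n,0}$. Then the rays $g_k$ of Section 3 all start at $z_0$, so their limit lies in $A$.

### 4.4. External rays

Let $F:W_1\to W$ be polynomial-like, with $\partial W$ smooth and with filled Julia set $K$, possibly disconnected. We recall the definition of external rays from [P1, §3]; see also [LP1].

Let $M:\overline W\setminus K\to[0,\infty)$ be a smooth function with $M=0$ on $\partial W$, $M=1$ on $\partial W_1$, $M\circ F=M-1$, and no critical points in $\overline W\setminus W_1$. Fix $\tau\in(0,\pi)$. A *smooth ray* starts on $\partial W$, avoids the critical points of $M$, crosses the level curves at angle $\tau$, and is parametrized by $M\in[0,\infty)$. *External rays* are the locally uniform limits of smooth rays.

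**Theorem 7** (Theorem C of [P1]). *The external rays form a ray family for $U=W_1\setminus K$ and $f=F|_U$, so Theorem 1 applies to them. In particular, an external ray lands at every $q\in\partial K$ satisfying (G1) and (G2).*

*Proof.* **(R3).** The compact set $\{M\le b\}$ contains finitely many critical points of $M$. On this set, outside their $\varepsilon$-discs, the speed $1/(|\nabla M|\sin\tau)$ of smooth rays is bounded. For small $\varepsilon$, any arc of diameter greater than $4\varepsilon$ contains a subarc of length at least $\varepsilon$ outside these discs. So the rays are equicontinuous on $[0,b]$, and the Arzelà–Ascoli theorem applies.

**(R1).** This holds for smooth rays because $F$ is conformal along them and $M\circ F=M-1$. It passes to limits.

**(R2).** Only countably many trajectories of the direction field run into critical points of $M$. So smooth rays fill a dense subset of $W\setminus K$. By compactness, every $x\in W\setminus K$ lies on an external ray, at time $M(x)$.

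**(R4).** Take $a\ge1$ larger than the values of $M$ at the critical points of $f$. Apply Lemma 5 to $E=\{a\le M\le a+1\}$ and the arcs $g|_{[a,a+1]}$. Its hypotheses hold because $M$ decreases by $1$ at each iteration.

It remains to check (H). Put $r'=\min(r,\operatorname{dist}(K,\partial W))$. The sets $U\cap S_c$ exhaust $U$, so for large $c$ they meet every $r'$-ball centred on $\partial K$. By properness, $F^n(B_{n,0})\supset B(q_n,r')$. Since $F^{-1}(U)\subset U$, condition (H) follows. Apply Corollary 4. ∎

## 5. Invariant measures

Let $\mu$ be an ergodic invariant probability measure for a map $F$ that is holomorphic near $X=\operatorname{supp}\mu$. Assume that $\chi=\int\log|F'|\,d\mu>0$. Let $(\tilde X,\tilde F,\tilde\mu)$ be the natural extension. It is ergodic, and its points are the full orbits $\tilde y=(y_j)_{j\in\mathbb Z}$.

The next lemma is a standard fact of Pesin theory. We include a proof for completeness.

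**Lemma 8.** *There are $C\ge1$, $\theta\in(0,1)$, $r_*>0$ and a set $Y\subset\tilde X$ of positive measure with the following property. If $r\le r_*$, $n\ge0$ and $\tilde F^n\tilde q\in Y$, then*

$$B_{n,l}\subset B(q_l,Cr\theta^{\,n-l})\qquad(0\le l\le n). \tag{3}$$

*Proof.* Put $\varepsilon=\chi/6$. For $y\in X$ and small $\rho=\operatorname{dist}(y,y')$, Taylor's formula gives, uniformly in $y$,

$$\operatorname{dist}(F(y'),F(y))\ge|F'(y)|\rho-O(\rho^2).$$

So there is $\eta>0$ with the following property. If $0<s\le\eta|F'(y)|^2$, then the circle of radius $e^\varepsilon s/|F'(y)|$ about $y$ is mapped outside $B(F(y),s)$. This circle therefore encloses the component of $F^{-1}(B(F(y),s))$ containing $y$.

Put $u_j=\log|(F^j)'(y_{-j})|$. By Birkhoff's theorem, for large $a$ the set

$$Y=\{\tilde y:\ |u_j-j\chi|\le a+\varepsilon j\ \text{ for all }j\ge0\}$$

has positive measure. On $Y$ we have

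$$r_j:=re^{\varepsilon j-u_j}\le re^{a-4\varepsilon j},\qquad |F'(y_{-j-1})|=e^{u_{j+1}-u_j}\ge e^{-2a-2\varepsilon j}.$$

If $r\le r_*:=\eta e^{-5a}$, then $r_j\le\eta|F'(y_{-j-1})|^2$ for all $j$. Also $r_{j+1}=e^\varepsilon r_j/|F'(y_{-j-1})|$. By induction, the component of $F^{-j}(B(y_0,r))$ containing $y_{-j}$ lies in $B(y_{-j},r_j)$. Take $C=e^a$ and $\theta=e^{-4\varepsilon}$. ∎

Fix any $r\le r_*$, put $\delta=r/2$, and choose $\Delta$ with $C\theta^\Delta\le1/2$. For $q\in X$, let $G$ be the set of times $n\ge 1$ satisfying (3). By Birkhoff's theorem, $G$ has positive lower density for $\mu$-almost every $q$. Hence **almost every $q$ satisfies (G1) and (G2).** Below, (G3) refers to these $r$ and $G$.

**Theorem 9** (Corollaries 0.1–0.3 of [P1]).

*(a) If $A$ is a completely invariant attracting or parabolic basin of a rational map $F$, and $X\subset\partial A$, then $\mu$-almost every point is accessible from $A$.*

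*(b) Suppose that $F$ extends $f$, that a coding tree for $f$ satisfies (R4), and that $X\subset\hat\Lambda$. Then $\mu$-almost every $q$ satisfying (G3) is the landing point of a branch.*

*(c) If, in (b), (G3) holds on a set of positive measure, then $\mu$ is the image of a $\sigma$-invariant probability measure under the map $\alpha\mapsto\lim_{t\to\infty}b_\alpha(t)$.*

For a rational map with $U=\hat{\mathbb C}$, condition (G3) is automatic and $X\subset J(F)\subset\hat\Lambda$. This case is Corollary 0.3.

*Proof.* In (a), complete invariance gives (G3), so Theorem 6 applies. Part (b) follows from §4.1. For (c) we average along orbits, and use Lemma 2 to show that landing survives in the limit.

**Constants.** Choose $c$ so that $U\cap S_c$ meets every $r$-ball centred in $\hat\Lambda$. Put $n_0(\tilde y)=0$, and let $n_m(\tilde y)$ be the $(m\Delta)$-th positive time at which $\tilde y$ visits $Y$. For large $L$, the set

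$$Z=\{\tilde y:\ n_m(\tilde y)\le Lm\text{ for all }m\}$$

has positive measure. Choose $N>L+\Delta+c$ satisfying (2), and put $\rho_m=Cr\theta^m$. The sets

$$H_j=\{(\beta,y)\in\Sigma\times X:\ \operatorname{dist}(b_\beta(t),y)\le\rho_m\text{ whenever }Lm+N\le t\le j\}$$

are closed and decrease with $j$. Their intersection lies in the Borel set

$$H=\{(\beta,y):b_\beta\text{ lands at }y\}.$$

**Orbit segments.** Fix $\tilde q$ that is Birkhoff generic for $Y$, for $Z$ and for the continuous functions on $X$, and such that $q_0$ satisfies (G3). Let $n\ge1$ be a time at which $\tilde q$ visits $Y$. By (G3) and (R2), there are $\alpha^n\in\Sigma$ and $T\in[n,n+c]$ with

$$x=b_{\alpha^n}(T)\in B_{n,0}\cap f^{-n}(U).$$

We claim that

$$(\sigma^i\alpha^n,q_i)\in H_{n-i}\qquad\text{if }0\le i\le n-\Delta\text{ and }\tilde F^i\tilde q\in Z. \tag{4}$$

Write $n_m=n_m(\tilde F^i\tilde q)$, and let $k$ be maximal with $i+n_k\le n-\Delta$. By (G1), $f^i(x)\in B_{n,i}\subset B_{i+n_k,i}$. Lemma 3, applied at $q_i$, gives a telescope with

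$$f^i(x)\in V_m\subset B_{i+n_m,i}\subset B(q_i,\rho_m)\qquad(0\le m\le k).$$

Moreover $f^i(x)=b_{\sigma^i\alpha^n}(T-i)$, and

$$n-i\le T-i\le n_{k+1}+\Delta+c\le Lk+N.$$

So Lemma 2 gives (4).

**The limit.** Let $\lambda$ be a weak limit, along visit times $n\to\infty$, of the uniform measures on the orbit segments $(\sigma^i\alpha^n,q_i)_{0\le i<n}$. It is $(\sigma\times F)$-invariant, and its second marginal is $\mu$. Since $H_j$ is closed, (4) gives $\lambda(H_j)\ge\tilde\mu(Z)$ for every $j$. Hence $\lambda(H)>0$.

Since $(\sigma\times F)(H)\subset H$, the normalized restriction of $\lambda$ to $H$ is invariant. Its second marginal is invariant and absolutely continuous with respect to the ergodic measure $\mu$, so it equals $\mu$. Its first marginal is the required measure on $\Sigma$. ∎
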